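\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bF}{\mathbb F}
\newcommand{\bK}{\mathbb K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf e}
\newcommand{\elem}{\varepsilon}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\Tr}{Tr}

\title[Matroids over two fields]{The extremal function for matroids representable over two fields of the same characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all sufficiently large $n$, we determine the maximum size of a simple rank-$n$ matroid that is representable over two given fields of the same characteristic, at least one of them finite. If the smaller field has order $q^a$ and the largest common subfield has order $q$, then the maximum is $1+q^a\frac{q^{n-1}-1}{q-1}$. This settles the equal-characteristic case of a problem of Geelen, Gerards and Whittle. We also determine, up to an additive constant, the extremal function for excluding a line from the matroids representable over any field of positive characteristic, in the exponentially dense range.
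\end{abstract}

\maketitle

\section{Introduction}

Nelson and Walsh \cite{nw} showed how to compute the maximum density of a class of matroids exactly from a template, which records how the densest members of the class differ from a standard geometry. Their computation has two steps. First one finds the largest lift of the geometry that lies in the class, and this gives the leading term. Then one shows that any template giving more elements than this lift produces a forbidden minor. Their classes are quadratically dense, and their geometries are Dowling geometries.

We study exponentially dense classes, and our argument has a similar outline. The geometry is here a projective geometry, and the part of the template is played by an additive group of vectors that we call a \emph{system}. Our main result, Theorem~\ref{maintech}, determines the largest systems that can be shared by two fields. Unlike the applications in \cite{nw}, ours need no structural hypothesis, because the reduction to systems follows from a theorem of Geelen and Nelson \cite{gn17}.

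Our motivation is a problem of Geelen, Gerards and Whittle \cite[Problem 8.1]{ggw}: given two fields, one of them finite, determine the maximum size of a simple rank-$n$ matroid representable over both. Here is the smallest case of our result that was previously open.

\begin{theorem}\label{simple}
If $M$ is a simple matroid of sufficiently large rank that is representable over both $\GF(8)$ and $\GF(16)$, then
\[|M|\le 2^{r(M)+2}-7.\]
\end{theorem}

This bound is attained in every rank, and we obtain the corresponding sharp bound for every pair of fields of the same characteristic.

The \emph{extremal function} $h_{\cM}(n)$ of a class $\cM$ is the largest size of a simple matroid in $\cM$ of rank at most $n$. Minor-closed classes are assumed to be closed under isomorphism. We need the following part of the growth rate theorem; see \cite{gkw}.

\begin{theorem}\label{grt}
Let $\cM$ be a minor-closed class of matroids that omits some rank-$2$ uniform matroid. Then either
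\begin{itemize}
\item $h_{\cM}(n)=O(n^2)$, or
\item for some prime power $q$, the class $\cM$ contains all $\GF(q)$-representable matroids and $h_{\cM}(n)=O(q^n)$.
\end{itemize}
\end{theorem}

In the second case $\cM$ is \emph{base-$q$ exponentially dense}.

The examples that attain our bounds are lifts of projective geometries. Take a matrix representing $\PG(n-2,q)$, together with a zero column. Append one new row, repeating each column once for each entry from a fixed $a$-dimensional $\GF(q)$-subspace of an extension field. The simplification of the resulting matroid has rank $n$ and has
\[f_{q,a}(n)=1+q^a\,\frac{q^{n-1}-1}{q-1}\]
elements. We will see that it does not depend on the extension field.

We can now state our two applications.

\begin{theorem}\label{twofields}
Let $\bF_1$ and $\bF_2$ be fields of the same characteristic, with $\bF_1$ finite and $|\bF_1|\le|\bF_2|$. Let $\GF(q)$ be their largest common subfield, and let $|\bF_1|=q^a$. The class $\cM$ of matroids representable over both $\bF_1$ and $\bF_2$ satisfies
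\[h_{\cM}(n)=f_{q,a}(n)\]
for all sufficiently large $n$.
\end{theorem}

\begin{theorem}\label{line}
Let $\bF$ be a field of characteristic $p>0$, and let $\ell$ be an integer with $p\le\ell<|\bF|$. Let $q$ be the largest order of a subfield of $\bF$ with $q\le\ell$, and define $a$ by $q^a\le\ell<q^{a+1}$. The class $\cM$ of $\bF$-representable matroids with no $U_{2,\ell+2}$-minor satisfies
\[f_{q,a}(n)\le h_{\cM}(n)\le\frac{q^{n+a-1}-1}{q-1}\]
for all sufficiently large $n$. Moreover, if $\ell\ge q+q^2+\dots+q^a$, then the upper bound holds with equality for all sufficiently large $n$.
\end{theorem}

The two bounds in Theorem~\ref{line} differ by the constant $q+\dots+q^{a-1}$.

Theorem~\ref{twofields} is trivial for $a=1$. Nelson \cite{nelson} proved it for $a=2$ and finite $\bF_2$, and this is the most general case recorded in \cite{ggw}. Geelen and Nelson \cite{gn17} showed that the eventual extremal function can be found by a finite computation for any given pair of finite fields. To our knowledge, no formula was known for any $a\ge3$. The case $\ell<q^2$ of Theorem~\ref{line} is contained in \cite{gn13}, and its counterpart over the complex numbers is due to Geelen, Nelson and Walsh \cite{gnw}.

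We do not treat small ranks, or fields of different characteristic. For two finite fields of different characteristic the extremal function is quadratic. Its leading term is found in \cite{gnw}, as is its eventual value when $|\bF_1|-1$ divides $|\bF_2|-1$. We leave the lower-order terms in the other cases open.

Systems are studied in finite geometry under the name \emph{linear sets} \cite{polverino}, and we use several ideas from that subject. The lower bound in Lemma~\ref{minsize} is due to Bonoli and Polverino \cite{bp} and to De Beule and Van de Voorde \cite{dv}. Adriaensen and Santonastaso \cite{as} proved lower bounds in higher rank like the one in Lemma~\ref{excess}. Csajb\'ok, Marino and Pepe \cite{cmp} found a subfield as in Corollary~\ref{subfield}, in all ranks, for fields $\GF(q^b)$ with $b\le q$. We need every $b$, and so give a different proof in rank two. The main new point is that these lower bounds are also \emph{upper} bounds for the largest systems shared by two fields.

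\section{Preliminaries}

Our matroid terminology is that of Oxley \cite{oxley}. Throughout, $q$ is a prime power, $\bF_q=\GF(q)$, and $[m]=\frac{q^m-1}{q-1}$. An \emph{extension} of $\bF_q$ is a field with a chosen embedding of $\bF_q$.

For a vector $v=(v_1,\dots,v_N)$ with entries in a commutative $\bF_q$-algebra, let $v^{(j)}=(v_1^{q^j},\dots,v_N^{q^j})$. The \emph{Moore determinant} $\det(v,v^{(1)},\dots,v^{(N-1)})$ is a nonzero constant times the product of the sums $\sum_i\lambda_iv_i$, where one vector $\lambda$ is taken from each point of $\PG(N-1,q)$; see \cite[Lemma 3.51]{ln}.

\subsection*{Projections}

A \emph{projection} of a matroid $G$ is a matroid $G^+/X$ where $G^+\setminus X=G$. The following is part of the main result of \cite{gn17}.

\begin{theorem}\label{gn}
Let $\cM$ be a base-$q$ exponentially dense minor-closed class. For all sufficiently large $n$, there is a rank-$n$ matroid in $\cM$ with $h_{\cM}(n)$ elements that is the simplification of a projection of a projective geometry over $\bF_q$.
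\end{theorem}

We also need the fundamental theorem of projective geometry, in the form for non-injective maps due to Faure and Fr\"olicher; see \cite{faure}.

\begin{theorem}\label{ftpg}
Let $V$ be an $\bF_q$-space and let $V'$ be a vector space over a field $\bF$. Let $g$ assign to each $1$-dimensional subspace of $V$ a subspace of $V'$ of dimension at most one, so that $g(X)\subseteq g(Y)+g(Z)$ whenever $X\subseteq Y+Z$. If the subspaces $g(X)$ span a space of dimension at least three, then there are an embedding of $\bF_q$ in $\bF$ and an $\bF_q$-linear map $\varphi\colon V\to V'$ such that $g(\bF_qv)=\bF\varphi(v)$ for all nonzero $v\in V$.
\end{theorem}

\subsection*{Vector Fields}

Let $\cB$ be a finite set of lines in the affine plane $\bF^2$. Define $b(\cB)=\sum_x(\mu(x)-1)$, where $\mu(x)$ is the number of lines of $\cB$ through $x$ and the sum is over the points with $\mu(x)\ge1$. The next lemma is a consequence of a theorem of Yoshinaga \cite{yoshinaga}. We include a proof, since we use it in positive characteristic.

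\begin{lemma}\label{vectorfield}
Let $\cB$ be a set of $s$ lines in $\bF^2$. Let its parallel classes have sizes $m_1,\dots,m_h$ and consist of level sets of the linear forms $\alpha_1,\dots,\alpha_h$ respectively. If $b(\cB)=d(s-d)$ where $0\le 2d\le s$, then there is a nonzero pair $\theta\in\bF[x_1,x_2]^2$, homogeneous of degree at most $d$, such that $\alpha_i^{m_i}$ divides $\alpha_i(\theta)$ for each $i$.
\end{lemma}

\begin{proof}
Let $R=\bF[x_1,x_2]$, and let $\cD$ be the kernel of the graded map $R^2\to\bigoplus_iR/(\alpha_i^{m_i})$ given by $\theta\mapsto(\alpha_i(\theta))_i$. The target has positive depth, so $\cD$ is free of rank two. The map is surjective in large degree, so the degrees $d_1\le d_2$ of the generators of $\cD$ sum to $s$. It suffices to show that $d_1d_2\le b(\cB)$, as this gives $d_1\le d$.

Order the lines and fix a large integer $t$. Let $T_i$ be the space of polynomial vector fields of degree at most $t$ that are tangent to the first $i$ lines; tangency to the line $\alpha=c$ means that $\alpha-c$ divides $\alpha(\theta)$. Suppose that line $i$ is parallel to $p_i$ earlier lines and meets the other earlier lines in $n_i$ distinct points. Note that $\sum_in_i=b(\cB)$.

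Choose affine coordinates in which line $i$ is $x_2=0$, and let $(\theta_1,\theta_2)\in T_{i-1}$. Tangency to the parallel lines shows that $\theta_2(x_1,0)$ has degree at most $t-p_i$. If $j\ge1$ earlier lines pass through $(c,0)$, then each of their equations divides $(x_1-c)\theta_2-x_2\theta_1$, so $\theta_2(x_1,0)$ vanishes to order at least $j-1$ at $c$. This prescribes $i-1-p_i-n_i$ zeros in all. Hence $\dim T_{i-1}-\dim T_i\le t+2-i+n_i$, and
\[\dim T_s\ge(t+1)(t+2)-s(t+1)+\tbinom s2-b(\cB).\]
On the other hand, the top-degree part of each element of $T_s$ lies in $\cD$. Therefore
\[\dim T_s\le\tbinom{t+2-d_1}2+\tbinom{t+2-d_2}2=(t+1)(t+2)-s(t+1)+\tbinom s2-d_1d_2,\]
and the lemma follows.
\end{proof}

\section{Systems and Lifted Geometries}

Let $\bF$ be an extension of $\bF_q$. A \emph{system} over $\bF$ is a finite $\bF_q$-subspace $U$ of an $\bF$-vector space. Its \emph{weight} $w(U)$ is its dimension over $\bF_q$, its \emph{rank} $r(U)$ is the dimension of its $\bF$-span, and its \emph{nullity} is $k(U)=w(U)-r(U)$. We write $M(U)$ for the matroid represented over $\bF$ by the nonzero vectors of $U$, and $\elem(U)$ for $|\si(M(U))|$.

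A \emph{flat} of $U$ is the intersection of $U$ with an $\bF$-subspace. It is again a system. Flats of rank one and two are \emph{points} and \emph{lines}, and a point of weight one is \emph{light}. The points partition the nonzero vectors of $U$, so
\begin{equation}\label{count}
\sum_P[w(P)]=[w(U)]\qquad\text{and}\qquad\sum_Pq^{w(P)}=q^{w(U)}-1+\elem(U),
\end{equation}
where both sums are over the points $P$ of $U$.

If $X$ is a flat, then the quotient $U/X$ is a system in the quotient by the $\bF$-span of $X$. Its matroid has the same simplification as the contraction of $X-\{0\}$ from $M(U)$, and $k(U)=k(X)+k(U/X)$. In particular, contracting a light point preserves the nullity.

A system \emph{shared} by extensions $\bF_1$ and $\bF_2$ is a finite $\bF_q$-space $U$ that is embedded as a system over each field, in such a way that the two matroids $M(U)$ are equal. Ranks, flats and weights are then the same over both fields. Each $\bF_q$-subspace of $U$ is shared, and so is $U/X$ for each flat $X$.

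\begin{lemma}\label{reduction}
Let $M$ be a simple matroid of rank at least three that is the simplification of a projection of a projective geometry over $\bF_q$. If $M$ is representable over $\bF_1$ and $\bF_2$, then there are embeddings of $\bF_q$ in these fields and a shared system $U$ such that $M\cong\si(M(U))$.
\end{lemma}

\begin{proof}
Let $M=\si(M')$, where $M'$ is a projection of the projective geometry $G$ of an $\bF_q$-space $V$. The closure of a set in $G$ is contained in its closure in $M'$. So each $\bF_i$-representation of $M'$ gives a map $g$ as in Theorem~\ref{ftpg}, and hence an $\bF_q$-linear map $\varphi_i$ on $V$ that represents $M'$. The kernel of $\varphi_i$ is the subspace $V_0$ corresponding to the loops of $M'$, and does not depend on $i$. Take $U=V/V_0$.
\end{proof}

\subsection*{Examples}

We now construct the systems that give our lower bounds.

\begin{lemma}\label{lift}
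Let $S$ be an $\bF_q$-space of dimension $a\ge1$, embedded in an extension $\bF$, and let $U=S\times\bF_q^{n-1}\subseteq\bF^n$. Then $r(U)=n$ and $\elem(U)=f_{q,a}(n)$, and the matroid $M(U)$ does not depend on $\bF$ or on the embedding of $S$.
\end{lemma}

\begin{proof}
Let $\pi\colon U\to\bF_q^{n-1}$ be the projection. A subset of $U$ has the same rank as its $\bF_q$-span $X$. This rank is $\dim\pi(X)$ if $\pi$ is injective on $X$, and is $\dim\pi(X)+1$ otherwise. Thus $M(U)$ is independent of the embedding. The kernel of $\pi$ is a point and all other points are light, so $\elem(U)=1+q^a[n-1]$.
\end{proof}

\begin{lemma}\label{scattered}
If $\bF$ has degree at least three over $\bF_q$ and $n\ge2k$, then there is a system over $\bF$ of rank $n$ and nullity $k$ in which every point is light.
\end{lemma}

\begin{proof}
Let $1,\beta,\gamma\in\bF$ be independent over $\bF_q$, and let $U_0$ be the $\bF_q$-span of $(1,0)$, $(0,1)$ and $(\beta,\gamma)$. The determinant of two vectors of $U_0$ is a combination of $1,\beta,\gamma$ whose coefficients are, up to sign, the $2\times2$ minors of their coordinate vectors. So every point of $U_0$ is light. This property is preserved by direct sums, and we take the direct sum of $k$ copies of $U_0$ with $\bF_q^{n-2k}$.
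\end{proof}

\section{Systems of Rank Two}

In this section $U\subseteq\bF^2$ is a system of rank two and weight $N$, and $\bK$ is an algebraic closure of $\bF$. Let $u_1,\dots,u_N$ be an $\bF_q$-basis of $U$, let $x=(x_1,x_2)$ be a pair of indeterminates, and put
\[\bu=\bu(x)=(u_1\cdot x,\dots,u_N\cdot x).\]
Let $C=\{\bu(y):y\in\bK^2\}$, a $2$-dimensional subspace of $\bK^N$, and let $\be_1,\be_2$ be a basis of $C$. Define
\[D=\det(\be_1,\be_2,\bu^{(1)},\dots,\bu^{(N-2)}).\]
This is a homogeneous polynomial of degree $[N-1]-1$, or zero. Changing either basis multiplies it by a nonzero constant.

For each point $P$, fix a nonzero $u\in P$ and let $\alpha_P(x)=u\cdot x$. These linear forms are pairwise non-proportional. When working at a point $P$ of weight $w$, we choose the basis of $U$ so that $u_1,\dots,u_w\in P$. The first $w$ entries of $\bu^{(j)}$ are then divisible by $\alpha_P^{q^j}$. We will use the following consequence of Laplace expansion.
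\begin{itemize}
\item[$(*)$] If the first $w$ entries of the $i$th column of a square matrix are divisible by $\alpha_P^{m_i}$ for each $i$, then its determinant is divisible by $\alpha_P^m$, where $m$ is the sum of the $w$ smallest of the $m_i$.
\end{itemize}

\begin{lemma}\label{minsize}
The polynomial $D$ is nonzero if and only if $U$ has a light point. In this case $\elem(U)\ge q^{N-1}+1$, and if equality holds then $D$ is a constant multiple of $\prod_P\alpha_P^{[w(P)]-1}$.
\end{lemma}

\begin{proof}
Let $P$ be a point of weight $w$. Take $\be_1=\bu(y)$, where $y\ne0$ and $\alpha_P(y)=0$, so the first $w$ entries of $\be_1$ are zero. By $(*)$, the form $\alpha_P$ divides $D$ at least $q+\dots+q^{w-1}=[w]-1$ times. If $D\ne0$, then comparing degrees and using \eqref{count} gives $[N]-\elem(U)\le[N-1]-1$. This is the stated bound, and the assertion about equality follows too.

Suppose that $P$ is light. In the matrix defining $D(y)$, only the column $\be_2$ has a nonzero first entry. The complementary minor is the Moore determinant of $u_2\cdot y,\dots,u_N\cdot y$. These are independent over $\bF_q$, so $D(y)\ne0$. If instead no point is light, then
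\begin{equation}\label{heavy}
\elem(U)\le\frac{q^N-1}{q^2-1}<q^{N-1},
\end{equation}
and so $D=0$.
\end{proof}

Let $m$ be least such that $\be_1,\be_2,\bu^{(1)},\dots,\bu^{(m)}$ are dependent over $\bK(x)$. Thus $1\le m\le N-1$, and $m=N-1$ if and only if $D\ne0$. The dependence is unique up to scaling. By Cramer's rule we can write it as
\begin{equation}\label{relation}
\sum_{j\in J}c_j(x)\,\bu(x)^{(j)}=\bu(\theta(x)),
\end{equation}
where $m\in J\subseteq\{1,\dots,m\}$, the $c_j$ are nonzero homogeneous polynomials with no common factor, and $\theta\in\bK[x]^2$. We call $J$ the \emph{support} of $U$.

For a finite set $A$ of nonnegative integers, let $W_A=\sum_{j\in A}C^{(j)}\subseteq\bK^N$, where $C^{(j)}=\{v^{(j)}:v\in C\}$. Let $W=W_{J\cup\{0\}}$. We say that a system $Z\supseteq U$ has \emph{no new points} if each of its nonzero vectors is parallel to a vector of $U$. The next lemma shows that the support detects subfields.

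\begin{lemma}\label{support}
Let $J$ be the support of $U$, and let $d=\gcd(J)$.
\begin{enumerate}[(i)]
\item The vectors $\be_1$, $\be_2$ and $\bu^{(j)}$ for $j\in J-\{m\}$ form a basis of $W\otimes\bK(x)$. In particular, $\dim W=|J|+1$.
\item The field $\bF$ contains $\bF_{q^d}$, and the $\bF_{q^d}$-span of $U$ has no new points.
\item If $U$ has no light point, then $d>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors in (i) are independent and lie in $W\otimes\bK(x)$. Let $\kappa$ be a $\bK(x)$-linear functional that vanishes on all of them. By \eqref{relation}, it also vanishes on $\bu^{(m)}$. Let $y\in\bK^2$ and let $t$ be a new indeterminate. We have $\bu(x+ty)^{(j)}=\bu(x)^{(j)}+t^{q^j}\bu(y)^{(j)}$. So substituting $x+ty$ for $x$ in \eqref{relation} and then applying $\kappa$ gives
\[\sum_{j\in J}c_j(x+ty)\,t^{q^j}\,\kappa\big(\bu(y)^{(j)}\big)=0.\]
Since $c_j(x)\ne0$, the nonzero summands have distinct orders of vanishing at $t=0$. Hence every summand is zero. Thus $\kappa$ vanishes on $W$, which proves (i).

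By \eqref{relation}, every $u\in U$ satisfies
\[\sum_{j\in J}c_j(x)(u\cdot x)^{q^j}=u\cdot\theta(x).\]
Both sides are $\bF_{q^d}$-linear in $u$, so the identity holds throughout the $\bF_{q^d}$-span $Z$ of $U$ in $\bK^2$. Let $z\in Z$ be nonzero, and let $y\in\bK^2$ be nonzero with $z\cdot y=0$. The identity gives $z\cdot\theta(y)=0$, so $\theta(y)=\lambda y$ for some $\lambda\in\bK$. The polynomial $\sum_jc_j(y)T^{q^j}-\lambda T$ is nonzero, has degree less than $q^N$, and vanishes at $u\cdot y$ for every $u\in U$. So $u\mapsto u\cdot y$ is not injective on $U$, and $z$ is parallel to a vector of $U$. Now take non-parallel $u,u'\in U$ and any $\zeta\in\bF_{q^d}$. Since $u+\zeta u'$ is parallel to a vector of $\bF^2$, we have $\zeta\in\bF$. This proves (ii).

For (iii) we uncross, as in Hamidoune's isoperimetric method \cite{hamidoune}. A \emph{window} is a set of $m$ consecutive nonnegative integers. The dimension of $W_A$ is unchanged by translating $A$. If $A$ is a nonempty subset of a window, then translating so that $\min A=0$ and using the minimality of $m$ gives $\dim W_A\ge|A|+1$. Call such a set $A$ \emph{tight} if equality holds. By submodularity, the union of two intersecting tight subsets of one window is tight. By (i), the set $A_0=(J\cup\{0\})-\{m\}$ is tight and $W_{A_0}=W$, which contains $C^{(m)}$.

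Let $B$ be a tight set of maximum size, with $\min B=0$. Let $T=B+\{0,m,2m,\dots\}$ and $B_t=T\cap\{t,\dots,t+m-1\}$, so $|B_t|=|B|$.

\begin{claim}
For every $t\ge0$ we have $W_{B_t}=W_B$, and if $t\in T$ then $t+J\subseteq T$.
\end{claim}
\begin{proof}[Proof of claim:]
We have $B_0=B$. Suppose that $W_{B_t}=W_B$, so $B_t$ is tight. If $t\notin T$, then $B_{t+1}=B_t$. If $t\in T$, then $B_t\cup(t+A_0)$ is tight, so $t+A_0\subseteq B_t$ by maximality. Hence $t+J\subseteq T$ and $C^{(t+m)}\subseteq W_B$. It follows that $W_{B_{t+1}}\subseteq W_B$, and equality holds because $\dim W_{B_{t+1}}\ge|B|+1$.
\end{proof}

Suppose that $d=1$. By the claim, $T$ contains all large integers. So $B=\{0,\dots,m-1\}$, and $W_B$ contains $C^{(t)}$ for all $t\ge0$. The Moore determinant of $\bu$ is nonzero, so $W_B=\bK^N$. Thus $N=m+1$ and $D\ne0$, and $U$ has a light point by Lemma~\ref{minsize}.
\end{proof}

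\begin{corollary}\label{subfield}
If $U$ has no light point, then $\bF$ has a subfield $\bF_{q^d}$ with $d>1$ such that the $\bF_{q^d}$-span $Z$ of $U$ has no new points, and
\[q^{d(s-1)}<\elem(U)<2q^{d(s-1)},\]
where $s\ge2$ is the dimension of $Z$ over $\bF_{q^d}$.
\end{corollary}

\begin{proof}
Choose $d$ maximal such that $\bF_{q^d}\subseteq\bF$ and the $\bF_{q^d}$-span $Z$ of $U$ has no new points. A maximum exists because any such $d$ satisfies $q^d<\elem(U)$. Lemma~\ref{support} gives $d>1$. The same lemma, with $q^d$ in place of $q$, shows that $Z$ has a light point over $\bF_{q^d}$. The lower bound now follows from Lemma~\ref{minsize}. The upper bound holds because $\elem(Z)\le(q^{ds}-1)/(q^d-1)$.
\end{proof}

The last lemma of this section is what will give us the exact constant term.

\begin{lemma}\label{notwo}
Suppose that $U$ has weight $a+1$, has a light point, and has exactly $q^a+1$ points. Suppose that $\bF$ contains no field $\bF_{q^d}$ with $d>1$ and $d\mid a$. Let $m_P\ge q^{w(P)}$ be an integer for each point $P$, with strict inequality for at least one point. If there is a nonzero pair $\theta\in\bF[x]^2$, homogeneous of degree at most $q^a$, such that $\alpha_P^{m_P}$ divides $\alpha_P(\theta)$ for all $P$, then $U$ has no point of weight two.
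\end{lemma}

\begin{proof}
Here $N=a+1$. Let $\Delta=\det(\bu^{(1)},\dots,\bu^{(N)})$. This is the $q$th power of a Moore determinant, so it is a nonzero constant times $\prod_P\alpha_P^{q[w(P)]}$. By Cramer's rule,
\begin{equation}\label{cramer}
\bu(\theta)=\sum_{j=1}^Nc_j\bu^{(j)},\qquad c_j=\Delta_j/\Delta,
\end{equation}
where $\Delta_j$ is obtained from $\Delta$ by replacing the column $\bu^{(j)}$ with $\bu(\theta)$.

Let $P$ be a point of weight $w$, and note that $w\le N-1$. The first $w$ entries of $\bu(\theta)$ are divisible by $\alpha_P^{m_P}$, and $m_P\ge q^w$. By $(*)$, each $\Delta_j$ is divisible by $\alpha_P^{q+\dots+q^w}$. Thus each $c_j$ is a polynomial, which is either zero or homogeneous of degree $\deg\theta-q^j$. In particular $c_N=0$.

For $j=1$, the same observation $(*)$ shows that $\alpha_P$ divides $c_1$ at least $\min(m_P,q^{w+1})-q$ times. This number is at least $q^w-q$, with strict inequality for some $P$. But \eqref{count} gives
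\[\sum_P(q^{w(P)}-q)=q^{a+1}-1-(q-1)(q^a+1)=q^a-q\ge\deg\theta-q,\]
so $c_1=0$.

Since $U$ has a light point, we have $m=a$, and \eqref{cramer} is a nonzero multiple of the dependence \eqref{relation}. So the support $J$ of $U$ contains $a$ but not $1$. Lemma~\ref{support}(ii) and the hypothesis on $\bF$ now give $\gcd(J)=1$.

Suppose that a point $P$ has weight two. Choose the basis of $U$ so that $u_1$ and $u_2=\zeta u_1$ lie in $P$, where $\zeta\notin\bF_q$, and take $\alpha_P=u_1\cdot x$. The functional $\kappa(v)=v_2-\zeta v_1$ on $\bK^N$ vanishes on $C$, and
\[\kappa(\bu^{(j)})=(\zeta^{q^j}-\zeta)\,\alpha_P^{q^j}.\]
As $\gcd(J)=1$, we have $\zeta^{q^j}\ne\zeta$ for some $j\in J$. So $\kappa$ is nonzero on $W/C$.

Choose a basis of $W/C$ for which $\kappa$ is one of the coordinate functions, and extend it to a basis of $\bK^N/C$. Up to a constant, $D$ is the determinant of $\bu^{(1)},\dots,\bu^{(a-1)}$ in this basis. By Lemma~\ref{support}(i), the matrix is block triangular, and one diagonal block consists of the coordinates in $W/C$ of the vectors $\bu^{(j)}$ with $j\in J-\{a\}$. One row of this block has the entries $\kappa(\bu^{(j)})$. Since $1\notin J$, it follows that $\alpha_P^{q^2}$ divides $D$. However, $\alpha_P$ divides $D$ exactly $[2]-1=q$ times by Lemma~\ref{minsize}, a contradiction.
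\end{proof}

\section{Density of Shared Systems}

In this section and the next, $\bF_1=\bF_{q^a}$, and $\bF_2$ is an extension of $\bF_q$ that contains no field $\bF_{q^d}$ with $d>1$ and $d\mid a$. All shared systems are shared by $\bF_1$ and $\bF_2$.

\begin{lemma}\label{light}
Every shared system of rank two has a light point.
\end{lemma}

\begin{proof}
Suppose that $U$ is a counterexample. Let $d$, $Z$ and $s$ be given by Corollary~\ref{subfield} over $\bF_1$, so $d\mid a$. By \eqref{heavy} we have $q^{d(s-1)}<q^{w(U)-1}$, so $d(s-1)\le w(U)-2$. Therefore $U$ has codimension at most $d-2$ in $Z$, as an $\bF_q$-space.

Let $Z_1$ be the $\bF_{q^d}$-span of two non-parallel vectors of $Z$. It has $q^d+1$ points, each of dimension $d$ over $\bF_q$, and $U$ meets each of them in dimension at least two. So $U\cap Z_1$ is a shared system of rank two with exactly $q^d+1$ points, none of them light.

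Now apply Corollary~\ref{subfield} to $U\cap Z_1$ over $\bF_2$. We obtain a subfield $\bF_{q^{d'}}$ of $\bF_2$ with $d'>1$, and an integer $s'$, such that
\[q^{d'(s'-1)}<q^d+1<2q^{d'(s'-1)}.\]
This forces $d=d'(s'-1)$. Hence $d'\mid a$, contrary to the choice of $\bF_2$.
\end{proof}

It follows that every line of a shared system contains a light point. Define the \emph{excess} of a system $U$ of positive rank by
\[e(U)=\elem(U)-f_{q,k(U)+1}(r(U)).\]
For a line $L$ this says that $\elem(L)=q^{w(L)-1}+1+e(L)$. By Lemmas~\ref{minsize} and~\ref{light}, every line of a shared system has nonnegative excess.

\begin{lemma}\label{excess}
Let $U$ be a shared system of rank at least two, and let $P$ be a light point. Then
\[e(U)=e(U/P)+\sum_{L\supseteq P}e(L),\]
where the sum is over the lines containing $P$. Consequently, every shared system of positive rank has nonnegative excess.
\end{lemma}

\begin{proof}
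Let $N=w(U)$. The lines $L$ containing $P$ correspond to the points $L/P$ of $U/P$, and $w(L/P)=w(L)-1$. Applying \eqref{count} to $U/P$, we get
\[\elem(U)=1+\sum_{L\supseteq P}\big(q^{w(L/P)}+e(L)\big)=q^{N-1}+\elem(U/P)+\sum_{L\supseteq P}e(L).\]
With $k=k(U)=k(U/P)$ and $r=r(U)$, we have $f_{q,k+1}(r)=q^{N-1}+f_{q,k+1}(r-1)$, and the formula follows. The last statement follows by induction, since systems of rank one have excess zero.
\end{proof}

\section{The Main Result}

We now show that the lifted geometry of Lemma~\ref{lift} has the largest possible nullity among shared systems, and that no shared system of that nullity has more points.

\begin{theorem}\label{maintech}
Let $U$ be a shared system of rank $r\ge2$. Then $k(U)\le a-1$. If $k(U)=a-1$, then $\elem(U)=f_{q,a}(r)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{light}, we can repeatedly contract light points to obtain a shared system of rank two and nullity $k(U)$. This system has at least $q^{k(U)+1}+1$ points by Lemma~\ref{minsize}. It has at most $q^a+1$ points, since it lies in $\bF_1^2$. This proves the first statement, and also the second when $r=2$.

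Suppose that the second statement fails, and choose a counterexample $U$ of least rank. Thus $r\ge3$ and $k(U)=a-1$, and $e(U)>0$ by Lemma~\ref{excess}. Let $P$ be a light point. We have $e(U/P)=0$ by minimality, so some line $L_0$ containing $P$ has $e(L_0)>0$.

\begin{claim}
$r=3$.
\end{claim}
\begin{proof}[Proof of claim:]
If $r\ge4$, then $U/L_0$ has a light point. So there is a rank-$3$ flat $X\supseteq L_0$ with $w(X)=w(L_0)+1$. Let $P'$ be a point of $X$ outside $L_0$. Then $P'$ is light and $X=L_0\oplus P'$, so the line $X/P'$ of $U/P'$ is a copy of $L_0$. This line contains a light point, so Lemma~\ref{excess} gives $e(U/P')\ge e(L_0)>0$. Since $k(U/P')=a-1$, this contradicts minimality.
\end{proof}

Let $U'=U/P$. This is a shared system of rank two and weight $a+1$, with exactly $q^a+1$ points.

\begin{claim}
$U'$ has no point of weight two.
\end{claim}
\begin{proof}[Proof of claim:]
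Fix a nonzero $u_0\in P$. For $i\in\{1,2\}$, regard $U$ as a subset of $\bF_i^3$, and consider the affine plane $\{x\in\bF_i^3:u_0\cdot x=1\}$. Each point of $U$ other than $P$ defines a line $u\cdot x=0$ in this plane, where $u$ is any nonzero vector of the point. Let $\cB_i$ be the set of these $s=\elem(U)-1$ lines.

The parallel classes of $\cB_i$ correspond to the lines $L$ of $U$ that contain $P$. The class corresponding to $L$ consists of level sets of the form $\alpha_{L/P}$ of $U'$, and has size
\[\elem(L)-1=q^{w(L/P)}+e(L).\]
In particular $s\ge q(q^a+1)>2q^a$. The points where two or more members of $\cB_i$ meet correspond to the lines $L$ of $U$ that do not contain $P$. So $b(\cB_1)$ and $b(\cB_2)$ both equal $\sum_{L\not\supseteq P}(\elem(L)-1)$. Call this number $b$.

For each $x$ in the plane over $\bF_1$, the map $u\mapsto u\cdot x$ from $U$ to $\bF_1$ has a nonzero kernel, because $w(U)=a+2$. This kernel meets $P$ trivially. So the lines of $\cB_1$ cover their plane, and counting incidences gives $sq^a=q^{2a}+b$. That is, $b=q^a(s-q^a)$.

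We now apply Lemma~\ref{vectorfield} to $\cB_2$, with $d=q^a$. Since $e(L)\ge0$ for every line $L$ and $e(L_0)>0$, the resulting pair $\theta$ satisfies the hypotheses of Lemma~\ref{notwo} for $U'$ over $\bF_2$. The claim follows.
\end{proof}

A line of weight two has excess zero, and so does a line of weight $a+1$, by the case $r=2$. Every line has weight at most $a+1$. Therefore
\begin{equation}\label{range}
2\le w(L_0/P)\le a-1.
\end{equation}

For the rest of the proof we work over $\bF_1$, and regard $U'$ as a subset of $\bF_1^2$. Take orthogonal complements with respect to the nondegenerate $\bF_q$-bilinear form $\Tr_{\bF_1/\bF_q}\det(u,v)$. Each $1$-dimensional $\bF_1$-subspace $Q$ satisfies $Q^\perp=Q$. The system $Y=(U')^\perp$ has weight $a-1$, and
\[w(Y\cap Q)=2a-w(U'+Q)=w(U'\cap Q)-1\]
for each such $Q$. By the second claim, $Y$ has no light point. By \eqref{range}, it has a point of weight between $1$ and $a-2$, so it has rank two.

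By Corollary~\ref{subfield}, there is a subfield $\bF_{q^d}$ of $\bF_1$ with $d>1$ such that the $\bF_{q^d}$-span $Z$ of $Y$ has no new points. Thus $\elem(Z)\le[a-1]<q^a+1$. So some $Q$ meets $Z$ trivially, and $w(Z)\le a$.

Now $Z^\perp$ is an $\bF_{q^d}$-subspace of $U'$ of weight at least $a$. If it had rank one, then it would equal some $Q$, giving $Z=Q$, which is false. So $Z^\perp$ has rank two. It is shared because it is a subspace of $U'$, and each of its points has weight at least $d>1$. This contradicts Lemma~\ref{light}.
\end{proof}

\section{Fields and Lines}

We now deduce the theorems stated in the introduction. Recall that $\PG(2,q')$ is representable over a field only if that field contains $\bF_{q'}$.

\begin{proof}[Proof of Theorem~\ref{twofields}]
Both fields have an $a$-dimensional $\bF_q$-subspace, so Lemma~\ref{lift} gives $h_{\cM}(n)\ge f_{q,a}(n)$ for all $n\ge1$.

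The class $\cM$ omits $U_{2,q^a+2}$, and $q$ is the largest prime power for which $\cM$ contains all $\bF_q$-representable matroids. By Theorem~\ref{grt}, it is base-$q$ exponentially dense. Let $n$ be large. By Theorem~\ref{gn} and Lemma~\ref{reduction}, there is a shared system $U$ of rank $n$ with $\elem(U)=h_{\cM}(n)$. Since $\bF_q$ is the largest common subfield, Theorem~\ref{maintech} applies. If $k(U)=a-1$, then $\elem(U)=f_{q,a}(n)$. Otherwise $k(U)\le a-2$, and $\elem(U)\le[n+a-2]<f_{q,a}(n)$.
\end{proof}

Theorem~\ref{simple} is the case $q=2$, $a=3$ and $\bF_2=\GF(16)$.

\begin{proof}[Proof of Theorem~\ref{line}]
Since $|\bF|>q^a$, the field $\bF$ has degree greater than $a$ over $\bF_q$. The matroid of Lemma~\ref{lift} is representable over both $\bF$ and $\bF_{q^a}$, so it has no $U_{2,\ell+2}$-minor. This gives the lower bound.

By Theorem~\ref{grt} and the choice of $q$, the class $\cM$ is base-$q$ exponentially dense. Let $n$ be large. By Theorem~\ref{gn}, and Lemma~\ref{reduction} with both fields equal to $\bF$, there is a system $U$ over $\bF$ of rank $n$ with $\si(M(U))\in\cM$ and $\elem(U)=h_{\cM}(n)$.

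Let $L$ be a line of $U/X$, for any flat $X$. If $L$ has no light point, then Corollary~\ref{subfield} gives a subfield $\bF_{q^d}$ of $\bF$ with $d>1$ and $q^d<\elem(L)\le\ell+1$, contrary to the choice of $q$. So we can contract light points until we reach a system of rank two and nullity $k(U)$ that has a light point. Lemma~\ref{minsize} now gives $q^{k(U)+1}\le\ell$. Hence $k(U)\le a-1$ and $\elem(U)\le[n+a-1]$.

Finally, suppose that $\ell\ge q+\dots+q^a=[a+1]-1$. If $a=1$, then the two bounds agree. Otherwise, Lemma~\ref{scattered} gives a system $U$ of rank $n$ and nullity $a-1$ with $\elem(U)=[n+a-1]$. Every line of every $U/X$ has nullity at most $a-1$, and so has at most $[a+1]\le\ell+1$ points. Thus $\si(M(U))\in\cM$, as required.
\end{proof}

The lifted geometry is not the only construction that attains the bound in Theorem~\ref{twofields}. The following systems were introduced by Jena and Van de Voorde \cite{jv}. Let $k_1,\dots,k_n$ be nonnegative integers with sum $a-1$, and let $U$ be the space of $n$-tuples of polynomials over $\bF_q$ whose $i$th entry has degree at most $k_i$. Embed $U$ in $\bF_1^n$ and in $\bF_2^n$ by evaluating at elements that satisfy no nonzero polynomial over $\bF_q$ of degree less than $a$. Every minor of a matrix with columns in $U$ is a polynomial of degree at most $a-1$, so the two matroids agree. Hence $U$ is a shared system of nullity $a-1$, and it has $f_{q,a}(n)$ points by Theorem~\ref{maintech}. We have not classified the matroids that attain the bound.

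\end{document}
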